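\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\title{A second-order continuity correction for the\\ stopping boundary of a general random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine the optimal boundary in the $S_n/n$ problem up to
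$O(n^{-1/2})$ for every increment law with a finite sixth moment.
This precision was known only for the fair coin. The correction to
the Brownian boundary is a Spitzer series of Edgeworth errors, summed
along the Brownian boundary itself. The same formula gives the
second-order term of Chernoff's continuity correction in smooth
one-dimensional stopping problems. A term of order $n^{-1/4}$ is
present exactly when the law is arithmetic. For a biased coin, the
order of the second term is governed by the irrationality exponent of
the bias. The proof solves the problem for the tangent line by
Wiener--Hopf factorisation and carries the solution along the curve
with a discrete double-layer potential.
\end{abstract}
\noindent\textbf{Keywords:} Chow--Robbins game; optimal stopping; continuity correction; Spitzer identity; ladder height; Diophantine approximation.

\smallskip\noindent\textbf{2020 Mathematics Subject Classification:} Primary 60G40; secondary 60G50, 62L15.

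\section{Introduction and main results}
Let $X,X_1,X_2,\ldots$ be independent and identically distributed with
mean zero and variance one, and put $S_n=X_1+\cdots+X_n$. An observer
who stops at time $n$ is paid the sample mean $S_n/n$. Chow and
Robbins~\cite{CR} found an optimal rule for the fair coin, and
Dvoretzky~\cite{Dv} did so for every law with finite variance. One
should stop when $S_n$ first reaches a level $\beta_n$.
Shepp~\cite{Sh} and Walker~\cite{Wa} showed that
$\beta_n\sim\alpha\sqrt n$, the boundary of the Brownian problem.
Everything that distinguishes one law from another therefore lies in
the difference $\beta_n-\alpha\sqrt n$.

The same question arises whenever a stopping problem for a random walk
is replaced by one for Brownian motion. Chernoff~\cite{Ch} found the
leading displacement of the boundary for normal steps, and Chernoff
and Petkau~\cite{CP} studied it for two-point laws. Hogan~\cite{Ho}
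identified it as a mean overshoot, the constant in Siegmund's
corrected diffusion approximation~\cite{Si}. Lai, Yao and
AitSahlia~\cite{LYA} justified this correction for a general class of
suitably initialised problems; see~\cite{LY} for its use with
$S_n/n$. These results locate the discrete boundary to within a
vanishing fraction of one step.

Finer results concern the fair coin. Following computations of
H\"aggstr\"om and W\"astlund~\cite{HW}, Christensen and
Fischer~\cite{CF} detected a term of order $n^{-1/4}$.
Elton~\cite{El} computed its coefficient, and Vecer~\cite{Ve} proved
that the remainder is $O(n^{-1/2})$. Both proofs rest on the Catalan
first-passage law of a walk with steps $\pm1$. We know of no
second-order result for any other law. Here we obtain one for general
laws and general smooth problems, with no lattice or Cram\'er
assumption.

\subsection{The boundary and the main result}
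Throughout, $\E X^6<\infty$ and $\mu_3=\E X^3$. We have not tried to
optimise the moment condition. For real $u$ and $n\ge1$, let
\[
 V(u,n)=\sup_\tau\E\frac{u+S_\tau}{n+\tau},
\]
where $\tau\ge0$ ranges over finite stopping times. By~\cite{Dv},
$V(u,n)=u/n$ exactly when $u\ge\beta_n$. The constant
$\alpha=0.8399\ldots$ solves
\begin{equation}\label{alpha}
 \alpha=(1-\alpha^2)\int_0^\infty\ee^{\alpha\lambda-\lambda^2/2}\,\dd\lambda .
\end{equation}
Let $\varphi_j$ be the centred normal density with variance $j$, and
define
\[
 \Delta_j(x)=\E(S_j-x)^+-\int(z-x)^+\varphi_j(z)\,\dd z
             -\frac{\mu_3}6\,x\varphi_j(x).
\]
This is the error in the one-term Edgeworth approximation of
$\E(S_j-x)^+$. It is $O(j^{-1/2})$ uniformly in $x$
(Lemma~\ref{edge}). Hence the series
\[
 \Lambda(c)=\sum_{j\ge1}\frac{\Delta_j(c_j)}j
\]
converges absolutely for every real sequence $c=(c_j)$.

\begin{theorem}\label{main}
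As $n\to\infty$,
\[
 \boxed{\;\beta_n=\alpha\sqrt n+\frac{\zeta(1/2)}{\sqrt{2\pi}}
 +\frac{(1-\alpha^2)\mu_3}6
 +\sum_{j\ge1}\frac{\Delta_j\bigl(\alpha\sqrt{n+j}-\alpha\sqrt n\bigr)}j
 +O(n^{-1/2}).\;}
\]
\end{theorem}

\subsection{General stopping problems}
Let $b\in C^\infty[0,1]$,
$\mathcal C=\{(x,t):0\le t\le1,\ x\le b(t)\}$ and
$\cL=\partial_t+\frac12\partial_x^2$. Call a smooth function
\emph{regular} if it and all its derivatives are bounded. We assume
the following, for some $a_0>0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(A\arabic{enumi})}
\item The gain $g$ is smooth on $\R\times[0,1]$, $\partial_xg$ is
regular, and for $x\ge b(t)$ we have
$-\cL g(x,t)\ge a_0(1+\max_s|\partial_t^2g(x,s)|)$.
\item A regular function $v_0$ on $\mathcal C$ satisfies $\cL v_0=0$
and $v_0-g\ge a_0\min\{1,(b(t)-x)^2\}$. On the curve $x=b(t)$, we have
$v_0=g$ and $\partial_xv_0=\partial_xg$.
\item A regular function $v_1$ on $\mathcal C$ satisfies
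$\cL v_1=-\frac{\mu_3}6\partial_x^3v_0$ and vanishes on $x=b(t)$.
\end{enumerate}
Thus $v_0$ and $b$ are the value and boundary of a smooth Brownian
problem. The function $v_1$ corrects for skewness, and one takes
$v_1=0$ when $\mu_3=0$.

Let $\delta=N^{-1/2}$ with $N$ an integer. Put
$\widetilde V_\delta=v_0+\delta v_1$ on $\mathcal C$ and
$\widetilde V_\delta=g$ elsewhere. The discrete value is defined for
$t=0,\delta^2,\ldots,1-\delta^2$ by
\begin{equation}\label{bellman}
 V_\delta(x,t)=\max\{g(x,t),\ \E V_\delta(x+\delta X,t+\delta^2)\}.
\end{equation}
Its terminal data are measurable and satisfy
\begin{equation}\label{terminal}
 \sup_x|V_\delta(x,1)-\widetilde V_\delta(x,1)|=O(\delta^2).
\end{equation}
This initialisation keeps the scheme away from any singularity of the
Brownian boundary at maturity. Finally, set
\[
 m(t)=-\cL g(b(t),t),\qquad w(t)=-\frac{\partial_xv_1(b(t),t)}{2m(t)}.
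\]

\begin{theorem}\label{general}
Assume \textup{(A1)--(A3)} and~\eqref{terminal}. Let
$c_j=\{b(j\delta^2\wedge1)-b(0)\}/\delta$ and
\[
 b_\delta=b(0)+\delta\left\{w(0)+\frac{\zeta(1/2)}{\sqrt{2\pi}}
          -\frac{\mu_3}6+\Lambda(c)\right\}.
\]
There is $C$ such that, for small $\delta$, at time $0$ stopping is
strictly better than continuing if $x>b_\delta+C\delta^2$, and
strictly worse if $x<b_\delta-C\delta^2$.
\end{theorem}

\subsection{The second-order term}
Let $H$ be the first strict ascending ladder height of $(S_j)$, and
put $\rho_0=\E H^2/(2\E H)$. Lemma~\ref{rholemma} contains the
identity
\begin{equation}\label{rho0}
 \rho_0=-\frac{\zeta(1/2)}{\sqrt{2\pi}}+\frac{\mu_3}6-\Lambda(0);
\end{equation}
compare Lai~\cite{La}. So replacing the curve by a horizontal line in
the series gives the classical overshoot correction. What is left over
in the $S_n/n$ problem is
\[
 R_n=\beta_n-\alpha\sqrt n-\frac{(2-\alpha^2)\mu_3}6+\rho_0 .
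\]
Call the law \emph{arithmetic with span $h$} if $h$ is the largest
number such that $X\in h\Z$ almost surely.

\begin{corollary}\label{classes}
\textup{(i)} If the law is arithmetic with span $h$, then
\[
 R_n=-2\zeta(-1/2)\sqrt{\alpha/\pi}\;h^{3/2}\,n^{-1/4}+O(n^{-1/2}).
\]
\textup{(ii)} If it is not arithmetic, then $R_n=o(n^{-1/4})$.

\noindent\textup{(iii)} If
$\limsup_{|\theta|\to\infty}|\E\ee^{i\theta X}|<1$, then
$R_n=O(n^{-1/2})$.
\end{corollary}

For the fair coin, $h=1$ and $\rho_0=1/2$, and (i) is the theorem
of~\cite{Ve}. Our proof does not use that theorem.

Now let the coin show heads with probability $p$, so that $X$ is a
standardised Bernoulli variable. If $p=r/q$ in lowest terms, then (i)
applies with $h=\{r(q-r)\}^{-1/2}$. For irrational $p$, the
\emph{irrationality exponent} $\mu(p)\in[2,\infty]$ is the supremum
of those $\nu$ for which $|p-r/q|<q^{-\nu}$ has infinitely many
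rational solutions.

\begin{corollary}\label{coin}
Let $p$ be irrational. If $\mu(p)\le3$, then $R_n=O(n^{-1/2+\eta})$
for every $\eta>0$. If $3<\mu(p)\le\infty$, then
\[
 \limsup_{n\to\infty}\frac{\log|R_n|}{\log n}=-\frac14-\frac3{4\mu(p)}.
\]
\end{corollary}

Every value in $[2,\infty]$ is an irrationality exponent. Hence every
decay exponent in $[1/4,1/2)$ occurs for some coin. In general
problems, the order also depends on the shape of the boundary.

\begin{corollary}\label{contact}
In Theorem~\ref{general}, let the law be arithmetic with span $h$.
Suppose that $b(t)-b(0)=\kappa t^r+O(t^{r+1})$, where $\kappa\ne0$ and
$r\ge1$ is an integer. Then, with $s=1/(2r)$,
\[
 b_\delta=b(0)+\delta\{w(0)-\rho_0\}
 -\sqrt{\frac2\pi}\,\frac{\zeta(s-1)}{1-s}\,h^{2-s}|\kappa|^s\delta^{2-s}
 +O(\delta^2).
\]
\end{corollary}

At a nondegenerate turning point the second term thus has order
$\delta^{7/4}$ and involves $\zeta(-3/4)$. In particular, the curve in
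$\Lambda(c)$ cannot in general be replaced by its tangent.

\medskip\noindent\emph{Organisation of the proof.}
Sections 2--6 solve a model problem in the boundary layer. Section 7
reduces both theorems to it. Section 8 evaluates the series and proves
the corollaries.

The letter $C$ denotes finite constants depending only on the law and
on the data named in the hypotheses. We write $x\lesssim y$ for
$x\le Cy$, and $x^-=\max(-x,0)$.

\subsection{Where the formula comes from}
As in~\cite{Ve}, we subtract the discrete value from a harmonic
extension of the Brownian value. What remains is a version of the
quadratic problem of Chernoff and Petkau~\cite{CP}: stop the walk as
close as possible to a slowly moving curve. Measure space in steps of
the walk, and let $L^2$ be the time scale of the curve. The required
accuracy is $O(1/L)$. We reach it in three steps.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
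\item \emph{The tangent problem.} For a straight line, ladder heights
give the exact solution, and Spitzer's identity gives its threshold
(Section 4). This approximates the curved problem to $O(L^{-3/4})$.

\item \emph{The far field.} For a lattice or nearly lattice law, the
solution oscillates even far below the boundary. We show that this
oscillation is a discrete double-layer potential whose density does
not depend on the slope (Section 5). The potential makes sense for a
curve, and exchangeability makes it almost harmonic. It therefore
describes the far field of the curved problem too.

\item \emph{Return to the boundary.} We use the tangent solution up to
time $L^{4/3}$ and the potential afterwards. Optional stopping shows
that the change in the potential acts as a translation of the
threshold (Section 6). This translation is the difference between the
Spitzer series of the curve and that of its tangent.
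\end{enumerate}

\section{A walk below a slowly moving curve}
In Sections 2--6, $N=L^2$ is a large integer and the slopes $\ep_k$,
$k\ge0$, satisfy
\begin{equation}\label{slopes}
 |\ep_k|\le A/L,\qquad|\ep_{k+1}-\ep_k|\le A/L^3.
\end{equation}
The curve is $c_k=\ep_0+\cdots+\ep_{k-1}$, with $c_0=0$. The depth of
the walk below it evolves by $Y_{k+1}=Y_k+\ep_k-X_{k+1}$. Write
$\Pi_\ep h(y)=\E h(y+\ep-X)$ and $\Pi_k=\Pi_{\ep_k}$, and let $\cF_k$
be generated by $X_1,\ldots,X_k$.

Apply the Kolmogorov--Rogozin inequality to one half of $S_j$ and
Chebyshev's inequality to the other half. This gives
\begin{equation}\label{conc}
 \Pp(S_j\in[x,x+1])\le Cj^{-1/2}\min\{1,j/x^2\}.
\end{equation}
Call $h$ \emph{localised} if it is Lipschitz and both $h$ and $h'$
decay faster than every power. For such $h$, \eqref{conc} implies
\begin{equation}\label{local}
 \E|h(x-S_j)|\lesssim j^{-1/2},\qquad
 \E|h(x-S_j)-h(x'-S_j)|\lesssim j^{-1/2}\min\{1,|x-x'|\}.
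\end{equation}
Also, if $h$ is bounded and $M_k=\E[h(S_m)\mid\cF_k]$, then
\begin{equation}\label{variance}
 \E[(M_{k+1}-M_k)^2\mid\cF_k]\le\frac{\|h\|_\infty^2}{m-k},\qquad k<m.
\end{equation}
Indeed, given $\cF_k$, the centred projections of $h(S_m)$ onto the
remaining $m-k$ steps are orthogonal and identically distributed.

\begin{lemma}[Survival and overshoot]\label{walk}
Start $Y$ from $y\ge0$ at any time, and count time from there. Let
$\sigma$ be a stopping time with $Y_j\ge0$ for $j<\sigma$. For
$1\le j\le N$ and $m\ge0$,
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item $\Pp(\sigma>j)\lesssim(1+y)j^{-1/2}$ and
$\E[Y_j;\sigma>j]\lesssim1+y$;
\item $\sum_{i\le N}\Pp(\sigma>i,\ Y_i\in[m,m+1])\lesssim1+m$;
\item $\E[(Y_\sigma^-)^4;\ j\le\sigma\le N]\lesssim\Pp(\sigma\ge j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ be the first time that $Y<0$. Then $\sigma\le\tau$, and
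$Y_\sigma^-=0$ unless $\sigma=\tau$. So it suffices to treat $\tau$.
By the Markov property, it suffices to prove (c) for $j=1$.

For $m\ge L$, (b) follows from~\eqref{conc}. For $m<L$, put
$l=l_0+\lceil m+1\rceil^2$ with $l_0$ a large constant. The drift over
$l$ steps is $O(\sqrt l)$. By the central limit theorem, a walk started
in $[m,m+1]$ becomes negative within $l$ steps with probability bounded
below. By~\eqref{conc}, it makes $O(\sqrt l)$ visits to the interval
during these steps on average. The strong Markov property gives (b).
Summing over the position before the last step now gives
\[
 \E[(Y_\tau^-)^4;\tau\le N]\lesssim
 \sum_{m\ge0}(1+m)\E\{(X+1-m)^+\}^4\lesssim1,
\]
which is (c).

Both $\one_{\tau>j}$ and $Y_j^+$ decrease in each increment. Harris's
inequality, the central limit theorem and Wald's identity give, for
$j\le N$ larger than a constant,
\[
 \sqrt j\,\Pp(\tau>j)\lesssim\E Y_j^+\,\Pp(\tau>j)
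 \le\E[Y_j;\tau>j]\le y+C+\frac AL\E(\tau\wedge j).
\]
Hence $\lambda=\max_{j\le\eta N}\sqrt j\,\Pp(\tau>j)$ satisfies
$\lambda\le C(1+y)+C\sqrt\eta\,\lambda$. Fix a small $\eta$ and use
monotonicity for $\eta N<j\le N$. This proves the first bound in (a),
and the display then gives the second.
\end{proof}

Summation by parts gives, for $r>1/2$ and $2\le J\le N$,
\begin{equation}\label{moments}
 \E(\sigma\wedge J)^r+\E[(Y_\sigma^-)^4\sigma^r;\sigma\le J]
 \le C_r(1+y)J^{r-1/2}.
\end{equation}
For $r=1/2$ the bound is $C(1+y)\log J$. We shall also use these
estimates with the barrier moved from $0$ to other levels.

\section{The Spitzer series}
Write $\hat h(\theta)=\int\ee^{i\theta x}h(x)\,\dd x$. Fix an even
Schwartz function $\omega$ such that $\hat\omega=1$ near $0$ and
$\hat\omega=0$ outside $[-\theta_0,\theta_0]$. Here $\theta_0$ is a
small constant depending only on the law. Define
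\[
 \chi(x)=x^+-\int(x-z)^+\omega(z)\,\dd z
 =-\int_{|x|}^\infty(z-|x|)\,\omega(z)\,\dd z .
\]
This function is even and localised, and
$\hat\chi(\theta)=-(1-\hat\omega(\theta))/\theta^2$ vanishes near $0$.

\begin{lemma}\label{edge}
The function $\Delta_j$ and its Lipschitz constant are $O(j^{-1/2})$.
If $|c_j|\le Aj/L$ for all $j$, then
\begin{equation}\label{filter}
 \Lambda(c)-\Lambda(0)=\sum_{j\ge1}\frac1j\,
 \E[\chi(S_j-c_j)-\chi(S_j)]+O(1/L).
\end{equation}
\end{lemma}
\begin{proof}
Put $\nu_j=\varphi_j-j\mu_3\varphi_j'''/6$. Then
$\Delta_j(x)=\E(S_j-x)^+-\int(z-x)^+\nu_j(z)\,\dd z$. Hence
$r_j(x)=\Delta_j(x)-\E\chi(S_j-x)$ is given by
\[
 r_j(x)=-\int\chi(z-x)\nu_j(z)\,\dd z
 -\frac1{2\pi}\int\frac{\hat\omega(\theta)}{\theta^2}
   \{\E\ee^{i\theta S_j}-\hat\nu_j(\theta)\}\ee^{-i\theta x}\,\dd\theta .
\]
The first term and its first two derivatives are exponentially small
in $j$, because $\hat\chi$ vanishes near $0$. For
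$|\theta|\le\theta_0$,
\[
 \log\E\ee^{i\theta X}=-\theta^2/2-i\mu_3\theta^3/6+r(\theta),
 \qquad\operatorname{Re}r=O(\theta^4),\quad
 \operatorname{Im}r=O(|\theta|^5).
\]
So the expression in braces is
$O((j\theta^4+j^2\theta^6)\ee^{-j\theta^2/4})$, and its imaginary part
is $O((j|\theta|^5+j^2|\theta|^7+j^3|\theta|^9)\ee^{-j\theta^2/4})$.
Only the imaginary part contributes to the derivative at $x=0$.
Therefore
\[
 |r_j|\lesssim j^{-1/2},\qquad|r_j'|\lesssim j^{-1},\qquad
 |r_j'(0)|+|r_j''|\lesssim j^{-3/2}.
\]
With~\eqref{local}, this proves the first claim. It also shows that
the error in~\eqref{filter} is at most a constant times
\[
 \sum_{j\le N}j^{-5/2}(j/L+j^2/L^2)+\sum_{j>N}j^{-3/2}\lesssim1/L .\qedhere
\]
\end{proof}

\section{The tangent problem}
Put $\ep=\ep_0$ and $Z_j=S_j-\ep j$. Let $\tau_+$ be the first time
that $Z_j>0$. From now on $H=Z_{\tau_+}$, and $Q$ is the law of $H$ on
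$\{\tau_+<\infty\}$. Let $Q_-$ be the corresponding law for the modulus
of the first weak descending ladder height. Write $a_i$ and $b_i$ for
the $i$th moments of $Q$ and $Q_-$, and $p_+$ and $p_-$ for their
defects. Let $U=\sum_{i\ge0}Q^{*i}$ and $U_-=\sum_{i\ge0}Q_-^{*i}$.
The fluctuation identities used below are in
Feller~\cite[Chapters XII and XVIII]{Fe}.

Considering the first step shows that $Q$ and $Q_-$ put mass bounded
below on a fixed half-line $[z_0,\infty)$ with $z_0>0$. So $a_1$ and
$b_1$ are bounded below, and $U$ and $U_-$ have bounded mass on unit
intervals. The duality formula
$Q((z,\infty))=\int\Pp(Z_1>z+v)\,U_-(\dd v)$ and its counterpart give
$a_5+b_5\le C$. It follows that the overshoot of $Z$ over any level has
a bounded second moment. All these bounds are uniform in small $\ep$.

Let $\rho$ be the positive root of $p_+y^2+2a_1y-a_2=0$. Equivalently,
\begin{equation}\label{ladder}
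 \rho^2=\int(\rho-z)^2\,Q(\dd z).
\end{equation}

\begin{lemma}[The tangent threshold]\label{rholemma}
We have $p_+=O(|\ep|)$ and
\[
 \rho=-\frac{\zeta(1/2)}{\sqrt{2\pi}}+\frac{\mu_3}6
      -\Lambda\bigl((\ep j)_{j\ge1}\bigr)+O(|\ep|).
\]
\end{lemma}
\begin{proof}
Compare Taylor coefficients in the factorisation
$1-\E\ee^{i\theta Z_1}=(1-\hat Q(\theta))(1-\hat Q_-(-\theta))$:
\begin{gather*}
 p_+b_1-p_-a_1=\ep,\qquad 2a_1b_1+p_+b_2+p_-a_2=1+\ep^2,\\
 3(a_2b_1-a_1b_2)+p_-a_3-p_+b_3=\E Z_1^3.
\end{gather*}
Since $p_+p_-=0$, we get $p_\pm=O(|\ep|)$. Hence
\[
 \rho=\frac{a_2}{2a_1}+O(|\ep|)=\frac{b_2}{2b_1}+\frac{\mu_3}3+O(|\ep|).
\]
Spitzer's formula for the expected extremum of the walk now reads
\begin{align*}
 \sum_j\frac{\E Z_j^+}j&=\frac{a_1}{p_+}=\frac{1+\ep^2}{2\ep}-\frac{b_2}{2b_1}
 &&(\ep>0),\\
 \sum_j\frac{\E Z_j^-}j&=\frac{b_1}{p_-}=\frac{1+\ep^2}{2|\ep|}-\frac{a_2}{2a_1}
 &&(\ep<0).
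\end{align*}
For normal steps, either sum equals
$1/(2|\ep|)+\zeta(1/2)/\sqrt{2\pi}+O(|\ep|)$;
see~\cite[(1.3)]{JL}. By the definition of $\Delta_j$, the sum for our
law exceeds the normal one by
\[
 \Lambda((\ep j))+\frac{\mu_3}6\sum_j\ep\varphi_j(\ep j)
 =\Lambda((\ep j))+\frac{\mu_3}6\operatorname{sign}\ep+O(|\ep|).
\]
This proves the lemma for $\ep\ne0$. As $\ep\downarrow0$, the ladder
heights converge almost surely and have bounded fifth moments. Passing
to the limit gives the case $\ep=0$, which is~\eqref{rho0}.
\end{proof}

Define
\[
 f(y)=\E[(y-Z_\tau)^2;\tau<\infty],\qquad
 \tau=\inf\{j\ge0:y-Z_j\le\rho\}.
\]
Then $f(y)=y^2$ for $y\le\rho$, and $f(y)=\Pi_\ep f(y)$ for $y>\rho$.
Put
\[
 f_0(u)=f(\rho+u)\one_{u>0},\qquad\Gamma(u)=(\rho+u)^2-f(\rho+u).
\]
Conditioning on the first ladder height and using~\eqref{ladder}, we
obtain the renewal equations
\begin{equation}\label{renewal}
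 f_0=Q*f_0+\eta,\qquad\Gamma=Q*\Gamma+\gamma,
\end{equation}
where
\[
 \eta(u)=\one_{u>0}\int_{[u,\infty)}(\rho+u-z)^2Q(\dd z),\qquad
 \gamma(u)=2(a_1+p_+\rho)u^++p_+(u^+)^2.
\]

\begin{lemma}[The tangent solution]\label{tangent}
The function $f$ is locally Lipschitz, and $f$ and $f'$ are bounded on
$(\rho,\infty)$. For each fixed $K$, large $L$ and $|y|\le K$, the
difference $\Pi_\ep f(y)-y^2$ has the sign of $\rho-y$ and modulus at
least $|y-\rho|/C$.
\end{lemma}
\begin{proof}
Since $\eta(u)\lesssim(1+u)^{-3}$ for $u>0$, the function $f_0=U*\eta$
is bounded. Also $\Gamma=U*\gamma$ is locally Lipschitz, with
$\Gamma'\ge2a_1$ on $(0,\infty)$. The function
$\one_{u>0}\{2(\rho+u)-\Gamma'(u)\}$ solves the first equation
in~\eqref{renewal} with $(\rho+u-z)^2$ replaced by $2(\rho+u-z)$ in
$\eta$. So it is bounded too.

For $y>\rho$, we have
$\Pi_\ep f(y)-y^2=-\Gamma(y-\rho)\le-2a_1(y-\rho)$. The law of the first
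weak ascending ladder height is a mixture of $Q$ and a point mass at
$0$. Hence~\eqref{ladder} gives $\Pi_\ep f(\rho)=\rho^2$. In general,
$\Pi_\ep f(y)-y^2=1+\ep^2+2\ep y-\E\Gamma(y-\rho-Z_1)$. Subtracting the
value at $\rho$, we find for $y<\rho$ that
\[
 \Pi_\ep f(y)-y^2\ge2a_1\E\min\{\rho-y,Z_1^-\}-2|\ep|(\rho-y).
\]
This proves the last claim.
\end{proof}

\section{A double-layer potential}
Put $Z_{k,j}=S_j-(c_{k+j}-c_k)$, and define
\[
 \Psi_k(u)=\sum_{j\ge1}\frac1j\E[Z_{k,j}\,\chi(u-Z_{k,j})],\qquad
 \psi(u)=\sum_{j\ge1}\frac1j\E[Z_j\,\chi(u-Z_j)].
\]
These are random-walk analogues of the double-layer heat potential on
the curve and on its tangent. Let $D_k=\Psi_k-\psi$ and
$s_\ep(u)=\E[(X-\ep)\chi(u+\ep-X)]$. With $\chi_1(x)=x\chi(x)$, we have
\begin{equation}\label{split}
 D_k(u)=u\,\mathcal A_k^\chi(u)-\mathcal A_k^{\chi_1}(u),\qquad
 \mathcal A_k^h(u)=\sum_{j\ge1}\frac1j\E[h(u-Z_{k,j})-h(u-Z_j)].
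\end{equation}

\begin{lemma}\label{potential}
Uniformly in $k$ and $u$,
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item $|\Psi_k(u)|+|\psi(u)|+|\psi'(u)|\lesssim1+|u|/L$;
\item $\Psi_k-\Pi_k\Psi_{k+1}=s_{\ep_k}+O(1/N)$ and
$\psi-\Pi_\ep\psi=s_\ep$;
\item $|D_k(u)|\lesssim(1+|u|)\{L^{-3/4}+(k/L^3)^{1/2}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{local}, the terms with $j>N$ contribute $O((1+|u|)/L)$ to
$\Psi_k$. The function $x\mapsto\min\{|x|,j/|x|\}$ is $1$-Lipschitz, and
$|c_{k+j}-c_k|\le Aj/L$. So~\eqref{conc} bounds the $j$th term by
\[
 Cj^{-3/2}\bigl(1+\min\{|u|,j/|u|\}+j/L\bigr).
\]
The sum of these bounds over $j\le N$ is $O(1)$. The same argument
applies to $\psi$ and, with $\chi'$ in place of $\chi$, to $\psi'$.
This proves (a).

Let $\bar\ep_{k,j}=(c_{k+j}-c_k)/j$ be the slope of the chord. By
exchangeability, the $j$th term of $\Psi_k(u)$ equals
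$\E[(X_j-\bar\ep_{k,j})\chi(u-Z_{k,j})]$. Conditioning on $X_1$ gives
\[
 \Psi_k(u)-\Pi_k\Psi_{k+1}(u)=s_{\ep_k}(u)
 +\sum_{j\ge2}(\bar\ep_{k+1,j-1}-\bar\ep_{k,j})\,\E\chi(u-Z_{k,j}).
\]
The difference of slopes is
$(\bar\ep_{k+1,j-1}-\ep_k)/j=O(\min\{L^{-3},(Lj)^{-1}\})$, and it
vanishes for a line. Now~\eqref{local} gives (b).

Finally, $|Z_{k,j}-Z_j|\lesssim j(k+j)/L^3$. So (c) follows
from~\eqref{split} and~\eqref{local}.
\end{proof}

The next lemma identifies the oscillation of the tangent solution. It
holds uniformly in the slope, whatever the arithmetic of the law.

\begin{lemma}[The far field]\label{farfield}
There is a number $\bar f=O(1)$ such that, for $u\ge1$,
\[
 f(\rho+u)=\bar f-2\psi(u)+O(u^{-4/5}+u/L).
\]
\end{lemma}
\begin{proof}
We may assume that $u$ is large and that $u\le L$. Let
$Q^*(\dd z)=zQ(\dd z)$, a measure of mass $a_1$. We treat the high and
low frequencies of $Q^**f_0$ separately, and then remove the
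convolution with $Q^*$.

\emph{High frequencies.} The Spitzer--Baxter identity states that
\[
 -\log\Bigl(1-\int\ee^{-tz}Q(\dd z)\Bigr)
 =\sum_j\frac1j\E[\ee^{-tZ_j};Z_j>0],\qquad t>0.
\]
Differentiation shows that
$\lambda(\dd z)=\sum_jj^{-1}\E[Z_j;\,0<Z_j\in\dd z]$ equals $Q^**U$. In
particular, $\lambda$ has bounded mass on unit intervals, and
$Q^**\Gamma=\lambda*\gamma$.

Apply the map $h\mapsto h-\omega*h$ to the last identity. This map
sends each of $\one_{u>0}$, $u^+$ and $(u^+)^2$ to a bounded, rapidly
decaying function, and it sends $u^+$ to $\chi$. The left side becomes
$-Q^**(f_0-\omega*f_0)(u)+O(1/u)$. The right side becomes
$2a_1\lambda*\chi(u)+O(1/L)$. Moreover,
$\lambda*\chi(u)=\psi(u)+O(1/u)$, since by~\eqref{conc} the omitted
terms with $Z_j\le0$ are $O(j^{-3/2}/u)$. Thus
\begin{equation}\label{high}
 Q^**(f_0-\omega*f_0)(u)=-2a_1\psi(u)+O(1/u+1/L).
\end{equation}

\emph{Low frequencies.} Put $\bar Q(z)=Q((z,\infty))\one_{z>0}$. Its
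Fourier transform equals $a_1$ at $0$ and has two bounded derivatives.
For small $\theta_0$, it has modulus at least $a_1/2$ on
$[-\theta_0,\theta_0]$. Hence $\omega=\omega_1*\bar Q$ with
$|\omega_1(x)|\lesssim(1+|x|)^{-2}$. The first equation
in~\eqref{renewal} can be written $p_+f_0+(\bar Q*f_0)'=\eta$.
Convolving with $\omega_1$ gives
\[
 |(\omega*f_0)'(x)|\lesssim(1+|x|)^{-2}+1/L .
\]
With $\bar f=\omega*f_0(\sqrt L)$, it follows that
\begin{equation}\label{low}
 Q^**\omega*f_0(u)=a_1\bar f+O(1/u+u/L).
\end{equation}

\emph{Removing $Q^*$.} By~\eqref{high} and~\eqref{low}, it remains to
prove that
\begin{equation}\label{invariance}
 \E[H\,|f_0(u-H)-f_0(u)|;\ \tau_+<\infty]\lesssim u^{-4/5}.
\end{equation}
Take $m=\lceil u^{5/3}\rceil$. For $v>0$,
\[
 f_0(v)-\Pi_\ep f_0(v)=\E[(\rho+v-Z_1)^2;Z_1\ge v]=O((1+v)^{-4}).
\]
We have $2m|\ep|\le u/8$. By the inequalities of Doob and Rosenthal,
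$Z$ exceeds $u/4$ within $2m$ steps with probability
$O(m^3/u^6)=O(1/u)$. Therefore $\Pi_\ep^lf_0(v)=f_0(v)+O(1/u)$ for
$v\ge u/2$ and $l\le2m$.

Consider the martingale $M_i=\Pi_\ep^{2m-i}f_0(u-Z_i)$, $i\le m$. On
$\{\tau_+\le m,\ H\le u/2\}$ we have
$f_0(u-H)-f_0(u)=M_{\tau_+}-M_0+O(1/u)$. For $j\le m$,
Lemma~\ref{walk}(a), \eqref{variance} and the overshoot bound of
Section 4 give
\[
 \E(M_{\tau_+\wedge j}-M_0)^2\lesssim\sqrt j/m,\qquad
 \E[H^2;\ j\le\tau_+<\infty]\lesssim j^{-1/2}.
\]
By Cauchy--Schwarz, each dyadic range of $\tau_+\le m$ contributes
$O(m^{-1/2})$ to $\E[H|M_{\tau_+}-M_0|]$. The events $\{\tau_+>m\}$ and
$\{H>u/2\}$ contribute $O(m^{-1/2}+1/u)$ to~\eqref{invariance}. The
total is $O(m^{-1/2}\log m)=O(u^{-4/5})$.
\end{proof}

\section{The threshold in the boundary layer}
Fix $K$ so large that $\rho<K-1$ for all small slopes. For
$0\le k\le N$, let $F_k$, $W_k$ and $G_k$ be measurable functions of
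the depth $y$. They represent the optimal cost, the cost of stopping
and the cost of continuing. Assume that
\begin{equation}\label{L1}
 F_k(y)=\begin{cases}W_k(y),&y\le-K,\\
 \min\{W_k(y),G_k(y)\},&|y|<K,\\ G_k(y),&y\ge K.\end{cases}
\end{equation}
With $e_k=G_k-\Pi_kF_{k+1}$ for $k<N$, assume also that
\begin{align}
 &|F_k(y)|\le A,\qquad|e_k(y)|\le A/N&&(y>-K),\label{L2}\\
 &|W_k(y)-y^2|\le A(1+|y|^3)(1/L+k/N)&&(y\le K).\label{L3}
\end{align}

\begin{proposition}\label{model}
Assume~\eqref{slopes} and~\eqref{L1}--\eqref{L3}, and put
\[
 \rho_*=-\frac{\zeta(1/2)}{\sqrt{2\pi}}+\frac{\mu_3}6-\Lambda(c).
\]
For large $L$ and $|y|<K$, we have $G_0(y)>W_0(y)$ if $y<\rho_*-C/L$,
and $G_0(y)<W_0(y)$ if $y>\rho_*+C/L$.
\end{proposition}

Call a stopping time $\sigma$ \emph{admissible} if $Y_j>-K$ for
$j<\sigma$, and $Y_\sigma<K$ when $\sigma$ is finite. Let $y>-K$ and
$1\le J\le N-k$, and start $Y$ from $y$ at time $k$. By backward
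induction, $F_k(y)$ is the minimum over admissible $\sigma$ of
\begin{equation}\label{DP}
 \E\Bigl[\sum_{j<\sigma\wedge J}e_{k+j}(Y_j)
 +W_{k+\sigma}(Y_\sigma)\one_{\sigma\le J}
 +F_{k+J}(Y_J)\one_{\sigma>J}\Bigr].
\end{equation}
Likewise, $G_k(y)$ is the minimum over admissible $\sigma\ge1$. To
compare two solutions of~\eqref{L1}, it therefore suffices to compare
the expressions~\eqref{DP} uniformly in $\sigma$.

By Lemma~\ref{tangent}, $f$ solves~\eqref{L1} with stopping cost $y^2$
and continuation cost $\Pi_\ep f$. Its error term is
$(\Pi_\ep-\Pi_k)f=O(k/L^3)$ on $y>-K$. For $k\le N/2$ and $J\le N/2$,
Lemma~\ref{walk} and~\eqref{moments} thus bound $|F_k(y)-f(y)|$ by a
constant times
\[
 (1+|y|)\left\{\sqrt J\Bigl(\frac1N+\frac{k+J}{L^3}\Bigr)
 +\frac1{\sqrt J}\right\}+\frac1L+\frac kN.
\]
Taking $J=\lfloor\min\{L^{3/2},L^3/k\}\rfloor$ yields
\begin{equation}\label{crude}
 |F_k(y)-f(y)|\lesssim(1+|y|)\{L^{-3/4}+(k/L^3)^{1/2}\}+k/N.
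\end{equation}
We improve this at the intermediate time $T=\lfloor L^{4/3}\rfloor$.
Note that $T^{3/2}/L^3\le1/L$.

\begin{lemma}[Transport along the curve]\label{transport}
For $y>-K$,
\[
 F_T(y)-f(y)=-2D_T(y-\rho)+O(L^{-1/3}+|y|/L).
\]
\end{lemma}
\begin{proof}
Put $y_1=L^{5/12}$. For $y\le2y_1$, the claim follows
from~\eqref{crude} and Lemma~\ref{potential}(c). Let $y>2y_1$, and
define
\[
 \Theta_k(z)=F_k(z)+2\Psi_k(z-\rho)-\bar f.
\]
By Lemma~\ref{farfield}, it is enough to show that
$\Theta_T(y)=O(L^{-1/3}+y/L)$.

Start $Y$ from $y$ at time $T$. Let $\sigma$ be the number of steps
until $Y<2y_1$, and put $J=\lfloor N/2\rfloor-T$. We apply optional
stopping to $\Theta$ at $\sigma\wedge J$. There are four contributions.

First, for $z\ge2y_1$, Lemma~\ref{potential}(b) and~\eqref{L2} give
$|\Theta_k-\Pi_k\Theta_{k+1}|(z)\lesssim1/N+z^{-5}$. By
Lemma~\ref{walk}(a) and (b), these errors have expected sum
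$O(y/L+y_1^{-3})$.

Second, on $\{\sigma>J\}$ we have $|\Theta|\lesssim1+Y_J/L$. This event
contributes $O(y/L)$.

Third, if $Y_\sigma<y_1$, then the overshoot $R=2y_1-Y_\sigma$ exceeds
$y_1$, and $|\Theta|\lesssim R^3\le R^4/y_1$. By Lemma~\ref{walk}(c),
this contributes $O(1/y_1)$.

Finally, for $y_1\le z\le2y_1$ and $k\le N/2$, the
bound~\eqref{crude} and Lemmas~\ref{potential}(c) and~\ref{farfield}
give
\[
 |\Theta_k(z)|\lesssim L^{-1/3}+y_1(k/L^3)^{1/2}+k/N.
\]
Take $k=T+\sigma$ and use~\eqref{moments}. The expectation on
$\{\sigma\le J\}$ is
$O(L^{-1/3}+y\,y_1L^{-3/2}\log L+y/L)$. Since
$y_1L^{-3/2}=L^{-13/12}$, all four contributions have the required
size.
\end{proof}

Define
\[
 d(y)=\sum_{i>T}\frac1i\,\E[\chi(y-\rho+c_i-S_i)-\chi(y-\rho+\ep i-S_i)].
\]

\begin{lemma}[The far field acts as a translation]\label{translation}
Start $Y$ at time $0$ from $y$, where $|y|<K$. Then
$d(y)=O(L^{-3/4})$ and, uniformly over admissible $\sigma\ge1$,
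\[
 \E[D_T(Y_T-\rho);\sigma>T]=d(y)\,\E[Y_T;\sigma>T]+O(1/L).
\]
\end{lemma}
\begin{proof}
Put $u_k=Y_k-\rho$. By Lemma~\ref{potential}(a) and (b),
\[
 |D_k-\Pi_kD_{k+1}|(u)\lesssim1/N+(1+|u|/L)\,k/L^3 .
\]
Optional stopping and Lemma~\ref{walk} give
\begin{equation}\label{OS}
 \E[D_T(u_T);\sigma>T]=D_0(u_0)-\E[D_\sigma(u_\sigma);\sigma\le T]+O(1/L).
\end{equation}

We next replace the two sums in~\eqref{split} by martingales. Let
$\ell_i=c_i-\ep i=O(i^2/L^3)$. For $h=\chi$ or $h=\chi_1$ and $k\le T$,
put
\[
 \xi_i^h=h(u_i)-h(u_i-\ell_i),\qquad
 M_k^h=\sum_{i>T}\frac1i\,\E[\xi_i^h\mid\cF_k].
\]
Thus $M_0^\chi=d(y)$. By~\eqref{local},
\[
 |\E[\xi_i^h\mid\cF_k]|\lesssim(i-k)^{-1/2}\min\{1,i^2/L^3\},
\]
and so $|M_k^h|\lesssim L^{-3/4}$. Given $\cF_k$, the variables $u_i$
and $u_i-\ell_i$ are distributed as $u_k$ and $u_k-\ell_k$ minus
independent copies of $Z_{k,i-k}$ and $Z_{i-k}$, respectively. Hence
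\[
 \mathcal A_k^h(u_k)=\sum_{i>k}\frac{\E[\xi_i^h\mid\cF_k]}{i-k}+O(|\ell_k|).
\]
The terms with $i\le T$ sum to $O((k^2+T^{3/2})/L^3)$. For $i>T$,
replacing $1/(i-k)$ by $1/i$ costs $O(k^2/L^3)$ in the range $i\le2k$
and $O(kL^{-9/4})$ in the range $i>2k$. Consequently,
\[
 |\mathcal A_k^h(u_k)-M_k^h|\lesssim1/L+k^2/L^3+kL^{-9/4}.
\]
By~\eqref{moments}, we may therefore replace $D_k(u_k)$ by
$u_kM_k^\chi-M_k^{\chi_1}$ on the right side of~\eqref{OS}, at cost
$O(1/L)$.

The terms in $M^{\chi_1}$ cancel up to
$\E[M_T^{\chi_1};\sigma>T]=O(L^{-3/4}T^{-1/2})$. The variable
$M_T^\chi$ is a function of $S_T$. With $T'=\lfloor T/2\rfloor$,
\eqref{variance} and~\eqref{moments} give
\[
 \E(M_{\sigma\wedge T'}^\chi-M_0^\chi)^2\lesssim L^{-3/2}T^{-1/2}.
\]
Use Cauchy--Schwarz on $\{\sigma\le T'\}$ and Lemma~\ref{walk} on
$\{T'<\sigma\le T\}$. This gives
\[
 \E[|u_\sigma|\,|M_\sigma^\chi-M_0^\chi|;\sigma\le T]
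 \lesssim L^{-3/4}T^{-1/4}\lesssim L^{-13/12}.
\]
The right side of~\eqref{OS} is thus
$d(y)\{u_0-\E[u_\sigma;\sigma\le T]\}+O(1/L)$. By Wald's identity, the
expression in braces equals $\E[Y_T;\sigma>T]+O(L^{-1/3})$. This proves
the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
Fix $|y|<K$ and write $d=d(y)$. The function
\[
 \tilde f(z)=f(z+d)-2dz-d^2
\]
solves~\eqref{L1} with stopping cost $z^2$ and continuation cost
$\widetilde G(z)=\Pi_\ep f(z+d)-2dz-d^2$. Its error term at time $k$ is
$O(|d|/L+k/L^3)$.

Compare $F$ with $\tilde f$ in~\eqref{DP}, taking $k=0$ and $J=T$.
By~\eqref{moments}, the first two terms differ by $O(1/L)$. By
Lemma~\ref{transport}, for $z>-K$,
\[
 F_T(z)-\tilde f(z)=-2D_T(z-\rho)+2dz+O(L^{-1/3}+|z|/L).
\]
Since $\Pp(\sigma>T)\lesssim L^{-2/3}$, Lemmas~\ref{walk}
and~\ref{translation} show that the third terms also differ by
$O(1/L)$. Hence $G_0(y)=\widetilde G(y)+O(1/L)$, which gives
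\begin{equation}\label{scalar}
 G_0(y)-W_0(y)=\Pi_\ep f(y+d)-(y+d)^2+O(1/L).
\end{equation}

By~\eqref{local}, $|d(y)-d(\rho)|\lesssim|y-\rho|T^{-1/2}$. Adding the
terms with $i\le T$ to $d(\rho)$ costs $O(1/L)$. So
Lemmas~\ref{edge} and~\ref{rholemma} give
\[
 d(\rho)=\Lambda(c)-\Lambda((\ep j))+O(1/L)=\rho-\rho_*+O(1/L).
\]
Therefore
\[
 y+d-\rho=(y-\rho_*)\{1+O(T^{-1/2})\}+O(1/L).
\]
The proposition follows from~\eqref{scalar} and Lemma~\ref{tangent}.
\end{proof}

\section{Reduction to the boundary layer}
Assume (A1)--(A3) and~\eqref{terminal}, and put $L=1/\delta$. Extend
$v_0$ and $v_1$ to regular functions on $\R\times[0,1]$. Define
\[
 y=\frac{b(t)-x}\delta+w(t),\qquad
 \bar v=v_0+\delta v_1+\delta^2m(t)w(t)^2,\qquad\Omega=\bar v-g.
\]
Under one step of the scheme, $y$ moves as the depth $Y$ of Section 2.
The slopes satisfy~\eqref{slopes}, and we extend them as constants
beyond the horizon. Write $\Pi$ for the expectation
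in~\eqref{bellman}.

On the boundary, $v_0-g$ vanishes together with its first derivatives.
Hence $\partial_x^2(v_0-g)=2m(t)$ there. Taylor's formula gives, for
all $y$,
\begin{equation}\label{gap}
 \Omega=\delta^2m(t)y^2+O(\delta^3(1+|y|^3)),\qquad
 |\Omega|\lesssim\delta^2(1+y^2).
\end{equation}
By (A2) and (A3), there is $a>0$ with
\begin{equation}\label{gaplower}
 \Omega\ge a\min\{1,\delta^2y^2\}-C\delta^2\qquad(y\ge0).
\end{equation}
Next,
$\Pi\bar v-\bar v=\delta^2\cL v_0+\delta^3(\cL v_1+\mu_3\partial_x^3v_0/6)+O(\delta^4)$.
Both coefficients are regular and vanish on $\mathcal C$, so for each
fixed $K$,
\begin{equation}\label{harmonic}
 \Pi\bar v-\bar v=O(\delta^4)\qquad(y\ge-K).
\end{equation}
Finally, (A1) gives
\begin{equation}\label{running}
 \Pi g-g\le-a_0\delta^2/2\quad(y\le0),\qquad
 \Pi g-g=-\delta^2m(t)+O(\delta^3)\quad(|y|\le K).
\end{equation}

\begin{lemma}\label{apriori}
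Uniformly in $x$ and in the grid times,
$|V_\delta-\widetilde V_\delta|\lesssim\delta^2$. There is $K$ such
that, for $t\le1/2$ and small $\delta$, stopping is strictly optimal
when $y\le-K$ and continuing is strictly optimal when $y\ge K$.
\end{lemma}
\begin{proof}
Put $V^*=g+\Omega\one_{y>0}$. This function differs from
$\widetilde V_\delta$ by $O(\delta^2)$, and $V^*\ge g-C\delta^2$.
Consider the rule that stops when first $y\le0$. By~\eqref{gap},
\eqref{harmonic} and Lemma~\ref{walk}(c), it gives
$V_\delta\ge V^*-C\delta^2$.

For the upper bound, first let $y>0$. Then~\eqref{gap}
and~\eqref{harmonic} give
\[
 \Pi V^*=\Pi\bar v-\Pi(\Omega\one_{y\le0})
 \le V^*+C\delta^4+C\delta^3(1+y)^{-3}.
\]
If $y\le0$, then
\[
 \Pi V^*-V^*\le\Pi g-g+\delta^2m(t)\,\E\{(y-X)^+\}^2+C\delta^3.
\]
The last expectation is at most $\E(X^-)^2<1$, and it tends to $0$ as
$y\to-\infty$. By~\eqref{running}, the right side is negative for small
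$\delta$. Now~\eqref{conc} shows that the positive errors, summed over
all $N$ steps, have expectation at most
\[
 CN\delta^4+C\delta^3\sum_{j\le N}(1+j)^{-1/2}\lesssim\delta^2.
\]
Optional stopping gives $V_\delta\le V^*+C\delta^2$, which proves the
first claim. Together with~\eqref{gaplower}, it also shows that
continuing is strictly optimal for large $y$.

Put $\Phi=(V_\delta-g)/\delta^2$, so that $\Phi\le C_1(1+(y^+)^2)$.
Suppose that at some time $\Phi\le\lambda$ on $\{y\le-K'\}$, with
$\lambda,K'\ge0$. Choose a large constant $K''$. At the preceding time,
$\Pi\Phi\le\lambda+a_0/4$ on $\{y\le-K'-K''\}$. By~\eqref{running}, on
that set
\[
 \Pi V_\delta-g\le\delta^2(\lambda-a_0/4).
\]
Start from $\lambda=C_1$ and $K'=0$. A bounded number of iterations
makes the right side negative, which proves the remaining claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Enlarge $K$ to meet the requirement of Section 6. At time $k\delta^2$,
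regard
\[
 F_k=\frac{\bar v-V_\delta}{\delta^2m(0)},\qquad
 W_k=\frac{\bar v-g}{\delta^2m(0)},\qquad
 G_k=\frac{\bar v-\Pi V_\delta}{\delta^2m(0)}
\]
as functions of $y$. Lemma~\ref{apriori}, \eqref{gap}
and~\eqref{harmonic} verify~\eqref{L1}--\eqref{L3} with horizon
$\lfloor N/2\rfloor$. Proposition~\ref{model} places the threshold at
$x=b(0)+\delta\{w(0)-\rho_*\}+O(\delta^2)$.

For $j\le N/2$, the curve used here differs from the one in the theorem
by $w(j\delta^2)-w(0)=O(j/N)$. By Lemma~\ref{edge}, this changes
$\Lambda$ by $O(\delta)$. The terms with $j>N/2$ also contribute
$O(\delta)$. Hence the threshold is $b_\delta+O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take Shepp's function and its skewness correction,
\[
 v(x,s)=(1-\alpha^2)\int_0^\infty\ee^{\lambda x-\lambda^2s/2}\,\dd\lambda,\qquad
 v^\dagger=\mu_3\Bigl\{\frac{1+\alpha^2}3\,\partial_xv-\frac s6\,\partial_x^3v\Bigr\}.
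\]
Integration by parts and~\eqref{alpha} show that at $(\alpha,1)$ the
function $v$ and its first four $x$-derivatives equal
\[
 \alpha,\qquad1,\qquad2\alpha,\qquad2+2\alpha^2,\qquad2\alpha(4+\alpha^2).
\]
By scaling and the strict convexity of $v$ in $x$, conditions
(A1)--(A3) hold for
\[
 g=\frac x{1+t},\quad b=\alpha\sqrt{1+t},\quad
 v_0=v(x,1+t),\quad v_1=v^\dagger(x,1+t).
\]
Here $m(0)=\alpha$ and
$\partial_xv_1(\alpha,0)=\mu_3\alpha(\alpha^2-2)/3$. Thus
$w(0)=(2-\alpha^2)\mu_3/6$.

With $N=n$, the function $\sqrt n\,V(x\sqrt n,n(1+t))$
satisfies~\eqref{bellman}. It remains to check~\eqref{terminal}. Let
$\widetilde V(u,n)$ equal $(v+v^\dagger)(u,n)$ for
$u\le\alpha\sqrt n$, and $u/n$ otherwise. Put
$E_n=\sup_u|V(u,n)-\widetilde V(u,n)|$. The
recursion~\eqref{bellman} does not increase distances in the supremum
norm. So Lemma~\ref{apriori}, applied with exact terminal data, gives
\[
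 E_n\le E_{2n}+Cn^{-3/2}.
\]
Deterministic stopping times and Doob's inequality on dyadic blocks
show that
\[
 \frac{u^+}n\le V(u,n)\le\frac{u^+}n+\E\sup_k\frac{S_k^+}{n+k}
 \le\frac{u^+}n+Cn^{-1/2}.
\]
Also $\widetilde V(u,n)=u^+/n+O(n^{-1/2})$, so $E_n\to0$. Iteration
gives $E_n\lesssim n^{-3/2}$, which implies~\eqref{terminal}.

Theorem~\ref{general} now gives the result. The terms of the series
with $j>n$ contribute $O(n^{-1/2})$ on either curve.
\end{proof}

\section{The arithmetic of the second term}
In this section $c_0=0$ and $|c_{j+1}-c_j|\le A/L$. By~\eqref{rho0}, we
must evaluate $\Lambda(c)-\Lambda(0)$. For the $S_n/n$ problem,
$L=\sqrt n$, $c_j=\alpha\sqrt{n+j}-\alpha\sqrt n$, and
\[
 R_n=\Lambda(c)-\Lambda(0)+O(1/L).
\]
By Lemma~\ref{edge}, this is always $O(L^{-1/2})$. Write $\{x\}$ for
the fractional part and $\|x\|$ for the distance to $\Z$. Put
\[
 B(x)=\{x\}(1-\{x\})=\frac16-\frac1{\pi^2}\sum_{m\ge1}\frac{\cos2\pi mx}{m^2}.
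\]

\begin{lemma}[Lattice laws]\label{lattice}
Suppose that $X\in\bar h(\Z-p)$ almost surely, for some real $p$, with
$\bar h$ maximal. Then
\begin{align}
 \Lambda(c)-\Lambda(0)
 &=\frac{\bar h^2}{2\sqrt{2\pi}}\sum_{j\ge1}j^{-3/2}
   \{B(pj+c_j/\bar h)-B(pj)\}+O(1/L)\label{real}\\
 &=\frac{\bar h^2}{2\pi^2\sqrt{2\pi}}\sum_{m\ge1}\frac{J_m}{m^2}+O(1/L),\label{modes}
\end{align}
where $J_m=\sum_{j\ge1}j^{-3/2}\{\cos2\pi mpj-\cos2\pi m(pj+c_j/\bar h)\}$.
Moreover,
\begin{equation}\label{modebound}
 |J_m|\lesssim\min\bigl\{(m/L)^{1/2},\ (m/L)\|mp\|^{-1/2}\bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
The local limit theorem with one Edgeworth term has uniform error
$O(j^{-3/2})$; see~\cite[Chapter VII]{Pe}. It gives, for
$z\in\bar h(\Z-pj)$,
\[
 \Pp(S_j=z)=\bar h(2\pi j)^{-1/2}+O((1+z^2)j^{-3/2}).
\]
The error contributes $O((1+c_j^2)j^{-3/2}\min\{1,|c_j|\})$ to
$\E[\chi(S_j-c_j)-\chi(S_j)]$. After division by $j$, these terms sum
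to $O(1/L)$ over $j\le N$. The terms with $j>N$ are negligible on both
sides of~\eqref{real}. Since $\theta_0<2\pi/\bar h$, Poisson summation
gives
\[
 \bar h\sum_{z\in\bar h(\Z-pj)}\chi(z-x)
 =\frac{\bar h^2}2\Bigl\{B(pj+x/\bar h)-\frac16\Bigr\}.
\]
Now~\eqref{filter} proves~\eqref{real} and~\eqref{modes}.

The sum $J_m$ is the real part of $\sum_j\ee^{2\pi impj}z_j$, where
$z_j=j^{-3/2}(1-\ee^{2\pi imc_j/\bar h})$. We have
\[
 |z_j|\lesssim j^{-3/2}\min\{1,jm/L\},\qquad
 |z_{j+1}-z_j|\lesssim j^{-3/2}m/L.
\]
The first estimate gives the first bound in~\eqref{modebound}. For the
second bound, estimate the terms with $j\le1/\|mp\|$ absolutely. Sum
the others by parts, using that the partial sums of $\ee^{2\pi impj}$
are $O(1/\|mp\|)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{contact}]
For a law with arithmetic span $h$, we have $\bar h=qh$ for some
integer $q$, and $p$ is rational with reduced denominator $q$.
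Group~\eqref{real} into blocks of $q$ consecutive indices. Freezing
$j^{-3/2}$ and $c_j$ on each block costs at most
\[
 C\sum_j\bigl(j^{-5/2}\min\{1,j/L\}+j^{-3/2}/L\bigr)\lesssim1/L.
\]
The multiplication formula for the second Bernoulli polynomial gives
\[
 \sum_{i=1}^q\{B(x+i/q)-B(i/q)\}=B(qx)/q.
\]
Passing from the resulting sum to an integral has the same cost as
freezing. Thus, with $c(t)=\{b(\delta^2t\wedge1)-b(0)\}/\delta$,
\[
 \Lambda(c)-\Lambda(0)=\frac{h^2}{2\sqrt{2\pi}}
 \int_0^\infty t^{-3/2}B(c(t)/h)\,\dd t+O(\delta).
\]

We straighten the curve by a substitution, as in~\cite[Section 6]{Ve}.
For a small constant $t_0$, the range $t>t_0N$ contributes $O(\delta)$.
On $[0,t_0N]$, define $u$ by $c(t)=\kappa\delta^{2r-1}u^r$. Then
$t^{-3/2}\dd t=u^{-3/2}(1+O(u/N))\,\dd u$. Up to $O(\delta)$, the
integral is therefore
\[
 \int_0^\infty u^{-3/2}B(|\kappa|\delta^{2r-1}u^r/h)\,\dd u
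 =2s\Bigl(\frac{|\kappa|}h\Bigr)^s\delta^{1-s}
  \int_0^\infty y^{-1-s}B(y)\,\dd y .
\]
By the Euler--Maclaurin formula for $\zeta$, the last integral equals
$-2\zeta(s-1)/\{s(1-s)\}$. This proves the corollary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
Part (i) is Corollary~\ref{contact} with $r=1$ and $\kappa=\alpha/2$.

For (ii), suppose first that the law is lattice but not arithmetic.
Then $p$ is irrational in Lemma~\ref{lattice}. By~\eqref{modebound} and
dominated convergence, $\sqrt L\sum_mJ_m/m^2\to0$. Now suppose that the
law is not lattice. Stone's local limit theorem~\cite{St} says that
$\Pp(S_j\in[x,x+l])=l\varphi_j(x)+o(j^{-1/2})$ uniformly in $x$, for
each $l>0$. Since $\int\chi=0$, this and~\eqref{conc} give
$\E\chi(S_j-x)=o(j^{-1/2})$ uniformly in $x$. Hence the $j$th term
of~\eqref{filter} is at most $j^{-3/2}\min\{o(1),Cj/L\}$. The sum is
$o(L^{-1/2})$.

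Under the condition in (iii), the two-term Edgeworth expansion of
$\Pp(S_j\le x)$ has uniform error $O(j^{-3/2})$;
see~\cite[Section XVI.4]{Fe}. Its second term is $j^{-1}$ times an odd
Schwartz function of $x/\sqrt j$. Therefore
$|\Delta_j'(x)|\lesssim(1+|x|)j^{-3/2}$. Summing as in
Lemma~\ref{edge} gives $\Lambda(c)-\Lambda(0)=O(1/L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coin}]
Lemma~\ref{lattice} applies with the given $p$ and
$\bar h=\{p(1-p)\}^{-1/2}$. The terms with $m>L$ in~\eqref{modes}
contribute $O(1/L)$ in absolute value. Write $\mu=\mu(p)$.

\emph{Upper bound.} For $\mu=\infty$, use $R_n=O(L^{-1/2})$. Otherwise
fix $\nu>\max\{3,\mu\}$, so that $\|mp\|\ge m^{1-\nu}/C$ for all
$m\ge1$. For $0<x\le1$, put $\ell=x^{-1/(\nu-1)}$. The least element
and all gaps of the set $\{m\ge1:\|mp\|\le x\}$ are then at least
$\ell/C$. By~\eqref{modebound}, the terms with $m\le L$ and
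$x/2<\|mp\|\le x$ contribute at most
\begin{equation}\label{shell}
 C\min\bigl\{\ell^{-3/2}L^{-1/2},\ \ell^{(\nu-3)/2}L^{-1}\log L\bigr\}.
\end{equation}
Sum over dyadic $x$, splitting at $\ell=L^{1/\nu}$. This gives
$R_n=O(L^{-1/2-3/(2\nu)}\log L)$, and both upper bounds follow.

\emph{Lower bound.} Let $\mu>3$. Choose reduced fractions $r/q$, with
$q\to\infty$, such that $\eta=|p-r/q|=q^{-\nu_q}$ and $\nu_q\to\mu$.
Take $n=\lceil(M\eta)^{-2}\rceil$, where $M$ is a large constant. For
multiples of $q$,
\[
 J_{iq}=\sum_{j\ge1}j^{-3/2}\{1-\cos(2\pi iqc_j/\bar h)\}+O((iq\eta)^{1/2}).
\]
The sum is nonnegative. For $i=1$, the indices $j$ comparable to a
small multiple of $L/q$ show that it is at least $(q/L)^{1/2}/C$. If
$M$ is large enough, it follows that
\begin{equation}\label{resonant}
 \sum_{q\mid m}\frac{J_m}{m^2}\ge q^{-3/2}L^{-1/2}/C .
\end{equation}
The right side is comparable to $q^{(\nu_q-3)/2}/L$.

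It remains to bound the terms with $q\nmid m$ and $m\le L$. Suppose
first that $\mu<\infty$, and take $\nu$ slightly larger than $\mu$.
By~\eqref{shell}, the terms with $\|mp\|\ge1/(2q)$ contribute
\begin{equation}\label{others}
 O\bigl(q^{(\nu-3)/(2\nu-2)}L^{-1}\log L\bigr).
\end{equation}
If $\|mp\|<1/(2q)$ and $q\nmid m$, then $m\eta>1/(2q)$, and so
$m\ge L/q$. Such $m$ have gaps at least $q^{1/(\nu-1)}/C$. By the first
bound in~\eqref{modebound}, they contribute at most
\[
 CL^{-1/2}\{(L/q)^{-3/2}+q^{-1/(\nu-1)}(L/q)^{-1/2}\},
\]
which is also covered by~\eqref{others}. For $\nu$ close to $\mu$, we
have $(\nu-3)/(2\nu-2)<(\mu-3)/2$. So~\eqref{resonant} dominates these
terms and the $O(1/L)$ errors.

If $\mu=\infty$, the same argument with gaps at least $1$ gives the
bound $O(q^{1/2}L^{-1}\log L)$. Since then $q=L^{o(1)}$,
\eqref{resonant} dominates again. In both cases
$R_n\ge n^{-1/4-3/(4\mu)+o(1)}$ along the chosen sequence, which
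completes the proof.
\end{proof}

\end{document}
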